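\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\let\le=\leqslant \let\leq=\leqslant
\let\ge=\geqslant \let\geq=\geqslant

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\begin{document}

\title[Invariant ideals by separation of cosets]{Invariant ideals in Iwasawa
algebras by separation of cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

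\begin{abstract}
Let $k$ be a field of odd characteristic $p$, and let $\Gamma$ and $G$ be
uniform pro-$p$ groups, with $\Gamma$ acting uniformly on $G$. Ardakov and
Wadsley proved that if $I$ is a proper non-zero $\Gamma$-invariant right ideal
of the Iwasawa algebra $kG$, then some component of the characteristic support
of $kG/I$ lies in one of finitely many explicit linear subspaces, and they
bounded the homological height of $I$ from below. We give a short elementary
proof, which applies to every component. It exhibits a product of linear forms
in the radical of $\gr I$, using finitely many operators that separate the
cosets of $G^p$ in $G$. No microlocalisation, purity theorem or control theorem
is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ideals in Iwasawa algebras}
Let $G$ be a uniform pro-$p$ group and let $kG$ be its completed group algebra
over a field $k$ of characteristic $p$. When the Lie algebra of $G$ is simple,
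$kG$ is expected to have very few two-sided ideals; see the questions in
\cite{AB}. Ardakov, Wei and Zhang \cite{AWZ1,AWZ2} ruled out non-trivial
reflexive ideals for groups of Chevalley type, and Han, Ray and Wei \cite{HRW}
later gave a different argument for the special case of normal elements.
Ardakov and Wadsley \cite{AW} went considerably further. They obtained a lower
bound for the homological height of any non-zero right ideal that is stable
under a uniform group of automorphisms.

The proof in \cite{AW} microlocalises a Frobenius pair, constructs derivations
of its graded ring, and proves a control theorem by successive approximation.
It then returns to $kG$ using pure modules over Auslander--Gorenstein rings and
Gabber's purity theorem. Frobenius pairs and control theorems remain in use,
for instance in the recent work of Zhao \cite{Z}. The purpose of this note is
to prove the theorem of \cite{AW} by a direct calculation inside $kG$.

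\subsection{Main results}\label{Results}
Throughout, $p$ is odd and $\Gamma$ is a uniform pro-$p$ group acting
continuously on $G$ by automorphisms. The action is assumed to be
\emph{uniform}, meaning that it is trivial on $V:=G/G^p$. It determines an
$\Fp$-Lie algebra $\fg$ acting on $V$, whose definition is recalled in
\S\ref{Lie}. The graded ring of $kG$ with respect to its maximal ideal is the
polynomial ring $B:=\Sym(V\otimes_{\Fp}k)$. The \emph{homological height} of a
right ideal $I$ is the grade
\[ j(kG/I):=\inf\{n:\Ext^n_{kG}(kG/I,kG)\neq0\}. \]

\begin{MainThm}\label{A}
Let $I$ be a proper non-zero $\Gamma$-invariant right ideal of $kG$. Then
$\gr I$ is a proper ideal of $B$, and every prime ideal of $B$ above $\gr I$
contains $\fg\cdot v$ for some $v\in V\setminus0$. Moreover
\[ j(kG/I)\geq \min\{\dim\fg\cdot v: v\in V\setminus 0\}. \]
\end{MainThm}

This contains \cite[Theorem 4.8]{AW}, which gives the same bound and asserts
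the containment for at least one minimal prime above $\gr I$. The support
theorem \cite[Theorem 4.5]{AW} also follows; see \S\ref{Failure}.

\subsection{Groups of Chevalley type}\label{IntroChev}
Let $\Phi$ be an indecomposable root system with highest root $\theta$,
normalised by $(\theta,\theta)=2$, and let $2\rho$ be the sum of the positive
roots. Write $\Phi(R)$ for the Chevalley Lie algebra over a ring $R$. As in
\cite{AWZ2}, the prime $p$ is \emph{nice} for $\Phi$ if $p\geq5$ and, in type
$A_n$, also $p\nmid n+1$. The principal application is
\cite[Theorem 5.3]{AW}, which we also prove in full.

\begin{MainThm}\label{B}
Let $p$ be nice for $\Phi$, let $t\geq1$ and let $G=\exp(p^t\Phi(\Zp))$. Then
$j(kG/I)\geq(2\rho,\theta)$ for every non-zero two-sided ideal $I$ of $kG$.
\end{MainThm}

In type $A_{n-1}$, for example, the bound is $2n-2$.

\subsection{The method}
Choose any $x_v\in\fg$ for each non-zero $v\in V$, and put
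\[ \Delta:=\prod_{v\in V\setminus0}x_v\cdot v\ \in B. \]
We show that some power of $\Delta$ lies in $\gr I$. Theorem \ref{A} follows
easily from this.

Split $f\in I$ into its components along the cosets of $G^p$. On the component
belonging to a coset $G^pc$, an automorphism $\gamma\in\Gamma$ close to the
identity acts almost as right multiplication by $c^{-1}\gamma(c)$. The
difference of these two operations preserves $I$ and almost kills that
component. Applying one such difference for each non-trivial coset leaves
essentially only the component $\pi(f)\in kG^p$, whose symbol has been
multiplied by a power of $\Delta$. We may therefore replace $I$ by its
\emph{projection} $\pi(I)$ to $kG^p$, whereas \cite{AW} works with the
intersection $I\cap kG^p$. Repeated projection turns any non-zero right ideal
into the unit ideal, so the process stops.

\subsection{Sources of the ideas}
The setting and the Lie algebra $\fg$ are taken from \cite{AW}, and descent
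along the subgroups $G^{p^s}$ goes back to \cite{AWZ1}. Lemma \ref{Estimate}
is a form of the estimates in \cite[\S6]{AWZ1} and
\cite[Proposition 4.4]{AW}; we prove it directly. Removing terms one at a time,
by comparing an automorphism with a multiplication, is the device in Artin's
proof of the independence of characters. Both this device and the projection
$\pi$ are familiar from the theory of abstract group rings \cite{P}. A related
use of automorphisms close to the identity occurs in Ardakov's paper \cite{A},
where combinations of them converge to derivations with values in a ring of
quotients. The contribution of this note is Proposition \ref{Separate} and the
induction in \S\ref{Descent}.

\subsection{An outline of the paper}
Section \ref{Prelim} recalls standard facts about uniform groups and proves
the one estimate that we need. Theorem \ref{A} is proved in Section
\ref{Proof}, and the applications are in Section \ref{Appl}. No result of
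\cite{AW} is used in any proof.

\section{Preliminaries}\label{Prelim}

\subsection{Uniform groups}\label{Uniform}
We use the following facts from \cite[Chapters 4 and 9]{DDMS}. The Lie algebra
$L_G$ of $G$ is a free $\Zp$-module of rank $d=\dim G$ with
$[L_G,L_G]\subseteq pL_G$, and there are mutually inverse bijections
$\exp:L_G\to G$ and $\log:G\to L_G$ satisfying $\exp(ny)=\exp(y)^n$ for
$n\in\mathbb{Z}$. The subgroups $G^{p^s}=\exp(p^sL_G)$ are uniform, with Lie
algebras $p^sL_G$. They are characteristic and form a base of neighbourhoods
of $1$. The logarithm identifies $V=G/G^p$ with $L_G/pL_G$. We write
$\bar g\in V$ for the class of $g\in G$.

The group law is given by the Campbell--Hausdorff series. For $j\geq2$, the
degree $j$ part of this series is a linear combination of Lie monomials of
length $j$ with coefficients in $p^{2-j}\Zp$ \cite[Theorem 6.28]{DDMS}.

\subsection{The Lie algebra $\fg$}\label{Lie}
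The action of $\Gamma$ on $L_G$ is linear and is trivial modulo $p$. It
therefore has a logarithm $\sigma:L_\Gamma\to p\End_{\Zp}(L_G)$, a
homomorphism of Lie algebras such that $\exp(x)\in\Gamma$ acts on $L_G$ as
$\sum_j\sigma(x)^j/j!$. Extend $\sigma$ to $\Qp L_\Gamma$ by linearity.
Following \cite[\S4.2]{AW}, put
\[ N_\Gamma:=\{x\in\Qp L_\Gamma:\sigma(x)L_G\subseteq L_G\}
\quad\text{and}\quad \fg:=N_\Gamma/pN_\Gamma. \]
Then $\sigma$ induces an action of $\fg$ on $V$.

The action of $\Gamma$ on $G^p$ is again uniform. Since $L_{G^p}=pL_G$, it
gives rise to the same $N_\Gamma$ and the same $\fg$. Multiplication by $p$
induces an isomorphism of $\fg$-modules from $V$ to $V_1:=pL_G/p^2L_G$, which
we write as $v\mapsto v_1$.

\subsection{The graded ring}\label{Graded}
The algebra $kG=\varprojlim k[G/G^{p^s}]$ is noetherian and local, and its
maximal ideal $\fm$ is the augmentation ideal. Choose $g_1,\dots,g_d\in G$
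lifting a basis of $V$. Put $b_i=g_i-1$ and
$\mathbf b^\alpha=b_1^{\alpha_1}\cdots b_d^{\alpha_d}$ for
$\alpha\in\mathbb{N}^d$. Each element of $kG$ has a unique expansion
$\sum_\alpha\lambda_\alpha\mathbf b^\alpha$ with $\lambda_\alpha\in k$, and it
lies in $\fm^n$ exactly when $\lambda_\alpha=0$ for all $|\alpha|<n$. The ring
$\gr kG=\bigoplus_n\fm^n/\fm^{n+1}$ is identified with $B$ by sending
$g-1+\fm^2$ to $\bar g$. For these facts see \cite[Chapter 7]{DDMS} when
$k=\Fp$, and \cite[\S6]{AWZ1} for general $k$.

For non-zero $a\in kG$, the \emph{order} $w(a)$ is the largest $n$ with
$a\in\fm^n$, and the \emph{symbol} $\gr a$ is the class of $a$ in
$\fm^n/\fm^{n+1}$. We put $w(0)=\infty$ and $\gr 0=0$. As $B$ is a domain,
orders add and symbols multiply. If $I$ is a right ideal, then $\gr I$ is the
graded ideal of $B$ whose homogeneous elements are the symbols of the elements
of $I$.

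\subsection{The subalgebra $kG^p$}\label{Sub}
Apply \S\ref{Graded} to $G^p$ and its generators $g_i^p$. Since
$g_i^p-1=b_i^p$, the subalgebra $kG^p$ consists of the series
$\sum_\alpha\lambda_\alpha\mathbf b^{p\alpha}$. Thus the inclusion
$kG^p\subseteq kG$ multiplies orders by $p$ and induces an injective
homomorphism
\[ \phi:\gr kG^p\to B,\qquad \phi(v_1)=v^p\quad(v\in V). \]
It takes the symbol of $a\in kG^p$ in $\gr kG^p$ to the symbol of $a$ in $B$.
The notation $w(a)$ and $\gr a$ will always refer to $kG$.

Choose $c_u\in G$ with $\bar c_u=u$ for each $u\in V$, taking $c_0=1$. The
coset decompositions of the finite quotients of $G$ give
\[ kG=\bigoplus_{u\in V}A_u,\qquad\text{where }A_u:=kG^p\,c_u. \]
Each $A_u$ is stable under right multiplication by $kG^p$, because $G^p$ is
normal, and under $\Gamma$, because the action is uniform. Let
$\pi:kG\to A_0=kG^p$ be the projection. It follows that if $I$ is a
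$\Gamma$-invariant right ideal of $kG$, then $\pi(I)$ is a $\Gamma$-invariant
right ideal of $kG^p$.

\subsection{Automorphisms close to the identity}\label{Estimate}

\begin{lem}
Let $x\in\fg$. For every sufficiently large power $q$ of $p$ there exists
$\gamma\in\Gamma$ with the following properties.
\begin{enumerate}[{(}a{)}]
\item For all $g\in G$, the element $g^{-1}\gamma(g)-1$ lies in $\fm^q$, and
its class modulo $\fm^{q+1}$ is $(x\cdot\bar g)^q$.
\item For all $a\in kG^p$, we have $w(\gamma(a)-a)\geq w(a)+pq-p$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift $x$ to $\tilde x\in N_\Gamma$. Let $q\geq p$ be large enough that
$q\tilde x\in L_\Gamma$, and put $\gamma=\exp(q\tilde x)$.

(a) Let $y=\log g$ and $z=\log\gamma(g)$. Since $p$ is odd,
$q^j/j!\in pq\Zp$ for $j\geq2$, so
\[ z-y\equiv q\,\sigma(\tilde x)y \pmod{pqL_G}. \]
In particular $[y,z]=[y,z-y]\in pqL_G$, so every Lie monomial of length
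$j\geq2$ in $y$ and $z$ lies in $p^{j-1}qL_G$. The Campbell--Hausdorff formula
now gives $\log(g^{-1}\gamma(g))\equiv z-y\pmod{pqL_G}$. Hence
\begin{equation}\label{root}
g^{-1}\gamma(g)=h^q\quad\text{for some $h\in G$ with }\bar h=x\cdot\bar g,
\end{equation}
and (a) follows from $h^q-1=(h-1)^q$.

(b) Take $g=g_i^p$ in \eqref{root}. Then $\bar h=0$, so $h$ is a $p$-th power
and $h^q-1\in\fm^{pq}$. Therefore
$\gamma(b_i^p)-b_i^p=g_i^p(h^q-1)\in\fm^{pq}$. The monomial
$\mathbf b^{p\alpha}$ is a product of $|\alpha|$ factors of the form $b_i^p$,
each of order $p$. Applying $\gamma$ to one factor at a time, we obtain
\[ w(\gamma(\mathbf b^{p\alpha})-\mathbf b^{p\alpha})\geq p|\alpha|-p+pq. \]
Since $a$ is a series in the $\mathbf b^{p\alpha}$ with $p|\alpha|\geq w(a)$,
and $\gamma$ is continuous, (b) follows.
\end{proof}

\section{The characteristic support of an invariant ideal}\label{Proof}

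\subsection{Separating the cosets}\label{Separate}
In this subsection and the next, fix elements $x_v\in\fg$ for
$v\in V\setminus0$, and suppose that
$\Delta=\prod_{v\neq0}x_v\cdot v$ is non-zero.

\begin{prop}
Let $I$ be a $\Gamma$-invariant right ideal of $kG$ and let $f\in I$. Then
\[ \gr\pi(f)\cdot\Delta^q\in\gr I \]
for every sufficiently large power $q$ of $p$.
\end{prop}

\begin{proof}
Write $f=\sum_uf_u$ with $f_u\in A_u$. We may assume that $f_0=\pi(f)$ is
non-zero. Take $q$ so large that Lemma \ref{Estimate} applies to every $x_v$,
giving elements $\gamma_v\in\Gamma$, and that
\begin{equation}\label{large}
pq-p>q+w(f_0).
\end{equation}
For $v\neq0$ put $z_v=c_v^{-1}\gamma_v(c_v)\in G^p$, and define a linear map
$T_v:kG\to kG$ by
\[ T_v(a):=az_v-\gamma_v(a). \]
It preserves $I$ and each $A_u$. For $a=a'c_u\in A_u$, with $a'\in kG^p$, we
have
\[ T_v(a)=a\bigl(z_v-c_u^{-1}\gamma_v(c_u)\bigr)
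-\bigl(\gamma_v(a')-a'\bigr)\gamma_v(c_u). \]
By Lemma \ref{Estimate}(b), the second term has order at least $w(a)+pq-p$.
By Lemma \ref{Estimate}(a), the first has order at least $w(a)+q$. The first
term vanishes when $u=v$. When $u=0$ it is $a(z_v-1)$, and $z_v-1$ has symbol
$(x_v\cdot v)^q$. Since $pq-p>q$, we conclude that:
\begin{enumerate}[{(}i{)}]
\item on every $A_u$, the map $T_v$ raises orders by at least $q$;
\item on $A_v$, it raises orders by at least $pq-p$;
\item on $A_0$, it multiplies symbols by $(x_v\cdot v)^q$.
\end{enumerate}

Let $T$ be the composite, in any order, of the $r=p^d-1$ maps $T_v$. By (iii),
$T(f_0)$ has symbol $\gr f_0\cdot\Delta^q$ and order $w(f_0)+rq$. For
$u\neq0$, properties (i) and (ii) together with \eqref{large} give
\[ w(T(f_u))\geq(r-1)q+pq-p>w(f_0)+rq. \]
So the element $T(f)=\sum_uT(f_u)$ of $I$ has symbol $\gr f_0\cdot\Delta^q$.
\end{proof}

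\subsection{Descent}\label{Descent}

\begin{thm}
Let $I$ be a non-zero $\Gamma$-invariant right ideal of $kG$. Then
$\Delta^m\in\gr I$ for some $m\geq0$.
\end{thm}

\begin{proof}
As $I\neq0$, it has non-zero image in $k[G/G^{p^s}]$ for some $s\geq0$. We
argue by induction on $s$, for all $G$ simultaneously. If $s=0$, then
$I\not\subseteq\fm$ and so $1\in\gr I$.

Let $s\geq1$. Multiplying on the right by a suitable element of $G$, we find
an element of $I$ whose image in $k[G/G^{p^s}]$ has non-zero coefficient at the
identity. Hence the $\Gamma$-invariant right ideal $\pi(I)$ of $kG^p$ has
non-zero image in $k[G^p/(G^p)^{p^{s-1}}]$. Put
\[ \Delta_1:=\prod_{v\in V\setminus0}x_v\cdot v_1\in\gr kG^p,
\quad\text{so that}\quad\phi(\Delta_1)=\Delta^p\neq0. \]
By the inductive hypothesis for $G^p$, some power $\Delta_1^m$ is the symbol
in $\gr kG^p$ of an element $\pi(f)$ with $f\in I$. Applying $\phi$ gives
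$\gr\pi(f)=\Delta^{pm}$. By Proposition \ref{Separate},
$\Delta^{pm+q}\in\gr I$ for a suitable $q$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Since $I$ is proper and $kG$ is local, $I\subseteq\fm$, so $\gr I$ is proper.
Let $P$ be a prime ideal of $B$ above $\gr I$, and suppose that $P$ contains
none of the spaces $\fg\cdot v$ with $v\neq0$. Choose $x_v\in\fg$ with
$x_v\cdot v\notin P$ for each $v\neq 0$. Then $\Delta\notin P$. But Theorem
\ref{Descent} gives $\Delta^m\in\gr I\subseteq P$, a contradiction.

So $P$ contains $(\fg\cdot v)B$ for some $v\neq0$. This is a prime ideal of
height $\dim\fg\cdot v$, because it is generated by that many independent
linear forms. Finally, we use the standard formula
\[ j(kG/I)=j_B(B/\gr I)=\min\{\hgt P:P\supseteq\gr I\text{ prime}\}. \]
The first equality holds because $kG$ is complete and $\gr kG=B$ is a
commutative regular noetherian ring \cite[Chapter III, Theorem 2.5.2]{LV}; see
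also \cite[\S5]{AB}. The second holds because $B$ is Cohen--Macaulay. The
bound on $j(kG/I)$ follows. \qed

\section{Applications}\label{Appl}

\subsection{The failure of control module}\label{Failure}
The following is \cite[Theorem 4.5]{AW}. There it is a step towards Theorem
\ref{A}, while here it is a consequence. We give $F$ the filtration induced
from $kG$.

\begin{cor}
Let $I$ be a $\Gamma$-invariant right ideal of $kG$, and put
$I'=(I\cap kG^p)kG$ and $F=I/I'$. Then every prime ideal of $B$ above
$\Ann(\gr F)$ contains $\fg\cdot v$ for some $v\in V\setminus0$.
\end{cor}

\begin{proof}
We may assume that $F\neq0$. Choose a non-zero $f\in I$. As a right module over
the noetherian domain $kG^p$, the domain $kG$ has finite rank, and its
submodule $fkG\cong kG$ has the same rank. So $fkG$ meets $kG^p$
non-trivially. Thus $I'$ is a proper non-zero $\Gamma$-invariant right ideal.
Since $\gr I'$ annihilates $\gr F=\gr I/\gr I'$, it suffices to apply Theorem
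\ref{A} to $I'$.
\end{proof}

\subsection{Chevalley Lie algebras}\label{Chev}
We keep the notation of \S\ref{IntroChev}. The next inequality comes from
\cite[Proposition 5.2]{AW}, whose proof is credited there to Premet. We follow
the same reduction to the highest root, using leading terms in place of
Borel's fixed point theorem. The final count is that of Wang \cite{W}.

\begin{prop}
Let $p$ be nice for $\Phi$ and let $\fl=\Phi(\Fp)$. Then
$\dim[\fl,y]\geq(2\rho,\theta)$ for every non-zero $y\in\fl$.
\end{prop}

\begin{proof}
Let $e_\alpha$ be the root vectors of a Chevalley basis, and put
$h_\theta=[e_\theta,e_{-\theta}]$. We use the following standard facts
\cite[Chapter 4]{C}. The $e_\alpha$ generate $\fl$, and
$[h_\theta,e_\theta]=2e_\theta$. If $\alpha$, $\beta$ and $\alpha+\beta$ are
roots, then $[e_\alpha,e_\beta]=Ne_{\alpha+\beta}$ with
$N\in\{\pm1,\pm2,\pm3\}$. The maps
$\sum_{i=0}^3\lambda^i(\ad e_\alpha)^i/i!$, for $\lambda\in\Fp$, are
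automorphisms of $\fl$. In addition, $\fl$ is simple because $p$ is nice
\cite[\S2.6]{S}.

Let $E$ be the group generated by these automorphisms. As $p>3$, polynomial
interpolation in $\lambda$ shows that the span of $Ey$ is stable under every
$\ad e_\alpha$. It is therefore a non-zero ideal, and equals $\fl$. After
replacing $y$ by an element of $Ey$ and rescaling, we may assume that
$e_\theta$ has coefficient $1$ in $y$.

Grade $\fl$ by the height of roots, so that $e_\theta$ is the top component of
$y$. If $z$ is homogeneous and $[z,e_\theta]\neq0$, then $[z,e_\theta]$ is the
top component of $[z,y]$. Consider the homogeneous elements $z=h_\theta$,
$z=e_{-\theta}$, and $z=e_{\alpha-\theta}$ for the positive roots $\alpha$ with
$(\alpha,\theta)=1$. Here $\alpha-\theta$ is a root, being the reflection of
$\alpha$ in $\theta$. The corresponding brackets $[z,e_\theta]$ are non-zero
multiples of $e_\theta$, $h_\theta$ and $e_\alpha$ respectively. They are
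linearly independent, and hence so are the brackets $[z,y]$.

Every positive root $\alpha\neq\theta$ has $(\alpha,\theta)\in\{0,1\}$
\cite[Chapter VI, \S1.8, Proposition 25]{Bou}. Therefore
\[ \dim[\fl,y]\geq2+\#\{\alpha>0:(\alpha,\theta)=1\}
=\sum_{\alpha>0}(\alpha,\theta)=(2\rho,\theta).\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{B}}
We may assume that $I$ is proper, since the zero module has infinite grade.
Let $\Gamma=G$ act on $G$ by conjugation. This action is uniform because
$[G,G]\subseteq G^p$, and it preserves $I$. Here $\sigma=\ad$ and
$L_G=p^t\Phi(\Zp)$, so $\Phi(\Zp)\subseteq N_\Gamma$. If we identify $\fl$ with
$V$ through multiplication by $p^t$, then $\fg\cdot v\supseteq[\fl,v]$ for all
$v\in V$. Theorem \ref{A} and Proposition \ref{Chev} now give
$j(kG/I)\geq(2\rho,\theta)$. \qed

\end{document}
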